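\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newcommand{\E}{\mathrm{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dS}{\delta^{\mathrm S}}
\newcommand{\dEM}{\delta^{\mathrm{EM}}}
\newcommand{\pS}{\phi^{\mathrm S}}

\title{A Sharp Threshold for Minimaxity of Stein's Isotonized\\ Estimator of a Normal Mean Matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Stein proposed to estimate an $m\times p$ normal mean matrix by choosing singular value shrinkage factors that minimize the main part of an unbiased risk estimate, and then isotonizing them. The conjecture that this estimator is minimax has been treated only for $p=2$ and $p=3$. We settle it for all $m\ge p+2$: the estimator is minimax if and only if $m\ge 2p$. More generally, $\gamma$ times Stein's shrinkage is minimax if and only if $0\le\gamma\le 2(m-p-1)/(m-2)$. Below the threshold, minimaxity fails at strong signals whose squared singular values are nearly proportional to the zeros of a Laguerre polynomial. For complex matrices the estimator is always minimax, and it dominates the Efron--Morris estimator. The proof uses diverging spikes to reduce minimaxity to a deterministic inequality, and establishes that inequality by grouping the eigenvalues into tiers.
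\end{abstract}

\noindent\textit{AMS subject classifications.} Primary 62C20; secondary 62H12, 62J07.\\
\textit{Keywords.} Minimaxity, singular value shrinkage, isotonic regression, spike model.

\section{Introduction}\label{sec:intro}

Singular value shrinkage is a standard way to remove noise from a data matrix. One observes $X=\Theta+Z$, where $\Theta$ is an unknown $m\times p$ matrix, $m\ge p+2$, and $Z$ has independent $N(0,1)$ entries. The singular vectors of $X$ are kept, and the $i$th singular value is multiplied by $1-\phi_i$. The factors $\phi_i$ depend on the eigenvalues $l_1>\cdots>l_p$ of $X^TX$. Under squared Frobenius loss, such a rule is minimax when its risk never exceeds $mp$, the risk of $X$.

Stein~\cite{stein73} found an unbiased estimate of the risk of these rules. Dropping its derivative terms and minimizing the rest gives
\begin{equation}\label{eq:raw}
\frac{\alpha_i}{l_i}=\frac{m-p-1}{l_i}+2\sum_{j\ne i}\frac1{l_i-l_j},\qquad i=1,\dots,p.
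\end{equation}
These factors blow up when two eigenvalues are close, so he proposed to isotonize them. Adjacent factors that violate $\phi_1\le\cdots\le\phi_p$ are pooled, by adding numerators and adding denominators, until no violation remains. The result is
\begin{equation}\label{eq:iso}
\pS=\operatorname*{arg\,min}_{\phi_1\le\cdots\le\phi_p}\ \sum_{i=1}^p l_i\Big(\phi_i-\frac{\alpha_i}{l_i}\Big)^2 .
\end{equation}
We write $\dS$ for the corresponding estimator. It has no tuning parameter and is known to perform very well. Kubokawa and Tsukuma~\cite{kt08} call it the Stein risk-minimization estimator, and refer to its minimaxity as the Stein conjecture.

In this paper we determine exactly when the conjecture holds: \emph{$\dS$ is minimax if and only if $m\ge2p$.}

Earlier work on the problem belongs to three lines of research.
\begin{enumerate}
\item[(a)] \textbf{Closed-form and Bayes minimax rules.} These begin with the Efron--Morris choice $\phi_i=(m-p-1)/l_i$~\cite{em72}; see also \cite{stein73,zheng86,tsukuma08,mk15}. The usual sufficient condition for closed-form rules asks that $l_i\phi_i$ be nondecreasing in $l_i$. The factors~\eqref{eq:raw} violate it.
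\item[(b)] \textbf{Large-matrix limits.} Optimal shrinkers for fixed rank~\cite{gd17} and for proportional rank~\cite{troiani22} have the form of continuum versions of~\eqref{eq:raw}. Those results do not bound the risk at a given matrix size.
\item[(c)] \textbf{Isotonized rules.} Kubokawa and Tsukuma~\cite{kt08} prove minimaxity in dimensions two and three. We know of no result for $p\ge4$. The analogous estimator of a covariance matrix is studied in \cite{lp85,rv16}.
\end{enumerate}

One step of our proof follows the analysis of principal components by Shen, Shen and Marron~\cite{ssm12}. They split a Gram matrix into a spike part and a remainder, and use Wielandt's inequality to show that sample eigenvalues follow population eigenvalues once the spikes dominate. They also group eigenvalues that cannot be separated into \emph{tiers}. Here the first device lets us place the sample spectrum at any prescribed shape, which turns minimaxity into a pointwise question. We answer that question with the pooled blocks of~\eqref{eq:iso}, which resemble their groups and which we also call tiers. Three quantities compete:
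\begin{enumerate}
\item[(1)] the \emph{row surplus} $m-p-1$, which lowers the risk;
\item[(2)] the \emph{interaction within a tier}, which also lowers it;
\item[(3)] the \emph{interaction between tiers}, which raises it through the derivative terms that were dropped.
\end{enumerate}
The main step shows that the optimality conditions of~\eqref{eq:iso} bound (3), with the best possible constant. Two examples illustrate the outcome.

\begin{example}[Two columns]\label{ex:two}
Let $p=2$. The factors~\eqref{eq:raw} are in order exactly when $(m-3)(l_1-l_2)^2\ge4l_1l_2$. Otherwise both are replaced by $2(m-2)/(l_1+l_2)$, which gives a James--Stein rule.
\begin{itemize}
\item \textbf{Previous results.} Minimaxity in this dimension is due to~\cite{kt08}.
\item \textbf{Our results.} Every $m\ge p+2$ satisfies $m\ge2p$, so Theorem~\ref{th:main} recovers this case. Theorem~\ref{th:em} adds that $\dS$ does not dominate the Efron--Morris estimator.
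\end{itemize}
\end{example}

\begin{example}[Three or more columns]\label{ex:three}
Let $p\ge3$, so that the range $p+2\le m<2p$ is not empty.
\begin{itemize}
\item \textbf{Previous results.} Only $p=3$ has been treated~\cite{kt08}.
\item \textbf{Our results.} The estimator is minimax for all $m\ge2p$ and for no $m$ in the range above. In particular, a statement about~\eqref{eq:iso} for $p=3$ has to exclude $m=5$. To see this, let $\Theta$ be $5\times3$ with squared singular values $t^2(21,6,1)$. At $l=(21,6,1)$ the factors~\eqref{eq:raw} are $59/210<13/30<1/2$, so no pooling occurs. Theorem~\ref{th:ordered} gives the risk
\[
15+\Big(\frac{91}{50}-\frac{17}{14}\Big)t^{-2}+o(t^{-2})=15+\frac{106}{175}\,t^{-2}+o(t^{-2}).
\]
\end{itemize}
\end{example}

Section~\ref{sec:notation} sets up the real and complex models together. Section~\ref{sec:spike} computes the risk under strong spikes. Section~\ref{sec:general} treats arbitrary mean matrices and contains the main theorem. Section~\ref{sec:disc} discusses two variants and the remaining questions. Section~\ref{sec:proofs} gives the proofs.

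\section{Notations and Concepts}\label{sec:notation}

\subsection{Notation}

Let $\beta=1$ for real matrices and $\beta=2$ for complex matrices. We use the inner product $\langle A,B\rangle=\operatorname{Re}\tr(A^*B)$ and its norm $\|\cdot\|$. Put
\[
a=\beta(m-p+1)-2,\qquad \nu=\beta m-2=a+\beta(p-1),\qquad \gamma_*=2-\frac{2(p-1)}{\nu}.
\]

\begin{assumption}\label{as:model}
$X=\Theta+Z$ is $m\times p$, and the $\beta mp$ real coordinates of $Z$ are independent $N(0,1)$ variables. Moreover $p\ge2$ and $a>0$. That is, $m\ge p+2$ in the real case and $m\ge p+1$ in the complex case.
\end{assumption}

The risk of an estimator $\delta$ is $R(\Theta,\delta)=\E\|\delta(X)-\Theta\|^2$. Write the singular value decomposition as $X=\sum_i s_iu_iv_i^*$, and let $l_i=s_i^2$. Almost surely, $l$ lies in
\[
\mathcal C=\{l\in\mathbb R^p:\ l_1>\cdots>l_p>0\}.
\]
A \emph{shrinker} is a map $\phi:\mathcal C\to\mathbb R^p$. It defines
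\[
g_\phi(X)=\sum_i\phi_i(l)\,s_iu_iv_i^*,\qquad \delta_\phi(X)=X-g_\phi(X).
\]
With $\partial_i=\partial/\partial l_i$, set
\begin{align}
\alpha_i(l)&=a+2\beta\sum_{j\ne i}\frac{l_i}{l_i-l_j},\label{eq:alpha}\\
\Delta_\phi(l)&=\sum_i\big\{l_i\phi_i^2-2\alpha_i\phi_i-4\,\partial_i(l_i\phi_i)\big\}.\label{eq:Delta}
\end{align}
Then $\beta mp+\Delta_\phi$ is Stein's unbiased risk estimate (Lemma~\ref{lem:sure}).

We define $\pS$ by~\eqref{eq:iso} with the $\alpha_i$ of~\eqref{eq:alpha}, and write $\dS_\gamma=\delta_{\gamma\pS}$ and $\dS=\dS_1$. The Efron--Morris estimator $\dEM$ uses $\phi_i=a/l_i$. The letter $C$ denotes constants that may depend on $m$, $p$ and the shrinker, but not on $l$ or $\Theta$.

\subsection{Concepts}

\begin{itemize}
\item \textbf{Minimaxity.} The minimax risk is $\beta mp$. So $\delta$ is minimax if and only if $R(\Theta,\delta)\le\beta mp$ for all $\Theta$.
\item \textbf{Regular shrinker.} A shrinker $\phi$ is regular if it is locally Lipschitz on $\mathcal C$, satisfies $\phi(cl)=\phi(l)/c$ for $c>0$, and obeys $\|g_\phi\|^2+\|Dg_\phi\|\le C/l_p$ almost everywhere. Here $Dg_\phi$ is the Jacobian matrix of $g_\phi$.
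\item \textbf{Tier.} A tier at $l$ is a maximal set of consecutive indices on which $\pS_i(l)$ is constant. We write $i\sim j$ when $i$ and $j$ lie in the same tier.
\item \textbf{Ordered spectrum.} A point $l\in\mathcal C$ is ordered if $\alpha_1/l_1<\cdots<\alpha_p/l_p$. The ordered points form an open cone. On this cone $\pS_i=\alpha_i/l_i$, and every tier is a single index.
\end{itemize}
The interaction between tiers is measured by
\begin{equation}\label{eq:T}
T(l)=\sum_{i<j,\ i\not\sim j}\frac{l_i+l_j}{(l_i-l_j)^2}.
\end{equation}

\section{Strong spike models}\label{sec:spike}

In this section $m$ and $p$ are fixed and all $p$ spikes diverge at the same rate.

\begin{assumption}\label{as:spike}
$\Theta=t\Theta_0$ with $t\to\infty$, and the squared singular values of $\Theta_0$ form a vector $\lambda\in\mathcal C$.
\end{assumption}

\subsection{Cases with a general shrinker}

Theorem~\ref{th:limit} says that strong spikes recover the unbiased risk estimate point by point. For a regular shrinker, a positive value of $\Delta_\phi$ therefore cannot be averaged away.

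\begin{theorem}\label{th:limit}
Under Assumptions~\ref{as:model} and~\ref{as:spike}, let $\phi$ be regular, and continuously differentiable near $\lambda$.
\begin{enumerate}
\item[(a)] $t^2\{R(t\Theta_0,\delta_\phi)-\beta mp\}\to\Delta_\phi(\lambda)$. In particular, $\delta_\phi$ is not minimax if $\Delta_\phi(\lambda)>0$.
\item[(b)] Let $\delta'$ be an estimator with $\sup_\Theta\E\|\delta'(X)-X\|^{5/2}<\infty$. Suppose that, for all large $t$, it agrees with $\delta_\phi$ whenever $l/t^2$ lies in a fixed neighborhood of $\lambda$. Then the limit in (a) also holds for $\delta'$.
\end{enumerate}
\end{theorem}

Part (a) is in the spirit of the tail minimaxity arguments of Berger~\cite{berger76} for mean vectors and of Takemura and Sheena~\cite{ts05} for covariance matrices.

\subsection{Cases with Stein's shrinker}

\begin{theorem}\label{th:ordered}
Under Assumption~\ref{as:model}, $\gamma\pS$ is regular for every real $\gamma$, and the following hold.
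\begin{enumerate}
\item[(a)] If $\lambda$ in Assumption~\ref{as:spike} is ordered, then $t^2\{R(t\Theta_0,\dS_\gamma)-\beta mp\}$ converges to
\begin{equation}\label{eq:limit}
\gamma(\gamma-2)\Big\{a^2\sum_i\frac1{\lambda_i}+4\beta^2T(\lambda)\Big\}+8\beta\gamma\,T(\lambda).
\end{equation}
\item[(b)] There is a point $\lambda^*\in\mathcal C$ with $\alpha_i(\lambda^*)=\lambda^*_i$ for all $i$. It is a limit of ordered points, along which~\eqref{eq:limit} tends to $\gamma(\gamma-\gamma_*)\,p\nu$.
\end{enumerate}
\end{theorem}

Three comments are in order.
\begin{itemize}
\item The equations for $\lambda^*$ are those of Stieltjes~\cite[Section~6.7]{szego75}. Thus $\lambda^*/\beta$ lists the zeros of the Laguerre polynomial $L_p^{(a/\beta-1)}$. The proof does not need this identification.
\item For $\beta=\gamma=1$, expression~\eqref{eq:limit} is $4T(\lambda)-a^2\sum_i\lambda_i^{-1}$, and the limit in (b) is $p(2p-m)$.
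\item No pooling takes place near an ordered point. By Theorem~\ref{th:limit}(b), the failure for $m<2p$ is therefore shared by any other way of repairing order violations, provided that it leaves ordered factors unchanged and meets the moment condition.
\end{itemize}

\section{General mean matrices}\label{sec:general}

We now drop Assumption~\ref{as:spike} and allow $\Theta$ to be arbitrary.

\subsection{Comparison with the minimax risk}

Theorem~\ref{th:main} shows that the configuration $\lambda^*$ is the only obstruction. It has two scenarios.
\begin{itemize}
\item Theorem~\ref{th:main}(a): if the risk does not exceed $\beta mp$ to leading order near $\lambda^*$, then it does not exceed $\beta mp$ at any $\Theta$.
\item Theorem~\ref{th:main}(b): otherwise the estimator is not minimax.
\end{itemize}

\begin{theorem}\label{th:main}
Under Assumption~\ref{as:model}, the following hold.
\begin{enumerate}
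\item[(a)] If $0<\gamma\le\gamma_*$, then for every $\Theta$,
\begin{equation}\label{eq:main}
R(\Theta,\dS_\gamma)<\beta mp-\gamma(\gamma_*-\gamma)\,\E\|g_{\pS}(X)\|^2
\le\beta mp-\frac{\gamma(\gamma_*-\gamma)\,p^2\nu^2}{\beta mp+\|\Theta\|^2}.
\end{equation}
\item[(b)] If $\gamma<0$ or $\gamma>\gamma_*$, then $\sup_\Theta R(\Theta,\dS_\gamma)>\beta mp$.
\end{enumerate}
In particular, $\dS$ is minimax if and only if $\beta m\ge2p$.
\end{theorem}

We relate the theorem to earlier results.
\begin{itemize}
\item For real matrices $\gamma_*=2(m-p-1)/(m-2)$. Setting $p=1$ in this formula returns the range $[0,2]$ of James and Stein~\cite{js61}.
\item The results of~\cite{kt08} concern $\beta=\gamma=1$ and $p\le3$. Theorem~\ref{th:main} covers every $p$, and its condition is necessary as well as sufficient. Our proof does not use~\cite{kt08}.
\item When $p+2\le m<2p$, the theorem supplies a repair: multiply Stein's shrinkage by $\gamma_*<1$. No larger multiple is minimax.
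\item For complex matrices the condition $\beta m\ge2p$ always holds.
\end{itemize}

\subsection{Comparison with the Efron--Morris estimator}

\begin{theorem}\label{th:em}
Under Assumption~\ref{as:model}, the following hold.
\begin{enumerate}
\item[(a)] If $\beta=2$, then $R(\Theta,\dS)<R(\Theta,\dEM)$ for every $\Theta$.
\item[(b)] If $\beta=1$ and $m\ge2p$, then for every $\Theta$,
\[
mp-R(\Theta,\dS)\ \ge\ \frac{m-2p}{m-p-1}\,\big\{mp-R(\Theta,\dEM)\big\}.
\]
\item[(c)] If $\beta=1$, then $R(\Theta,\dS)>R(\Theta,\dEM)$ for some $\Theta$, whatever the values of $m$ and $p$.
\end{enumerate}
\end{theorem}

By (b), for tall real matrices $\dS$ keeps nearly all of the Efron--Morris improvement at every $\Theta$. By (c), it never keeps all of it at every $\Theta$.

\section{Discussion}\label{sec:disc}

Two common variants have the same range of minimaxity.

The first is the positive-part rule, which replaces $\gamma\pS_i$ by $\min(\gamma\pS_i,1)$. An estimator $\sum_i\eta_i(l)u_iv_i^*$ has loss $\|\Theta\|^2+\sum_i(\eta_i^2-2\eta_ic_i)$, where $c_i=\langle\Theta,u_iv_i^*\rangle$. The density of $X$ is a function of $l$ times $\exp(\sum_js_jc_j)$. Changing the sign of $u_i$ preserves Lebesgue measure and changes only the sign of $c_i$. Hence $\E(c_i\mid l)\ge0$, and replacing a negative $\eta_i$ by zero cannot increase the risk. So the positive-part rule is minimax for $0\le\gamma\le\gamma_*$. It is not minimax for other $\gamma$, by Theorems~\ref{th:limit}(b) and~\ref{th:ordered}.

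The second variant allows an unknown noise variance $\sigma^2$, with an independent $S\sim\sigma^2\chi^2_n$. Use $X-\gamma S\,g_{\pS}(X)/(n+2)$ and divide the loss by $\sigma^2$. Since $\E S=n\sigma^2$ and $\E S^2=n(n+2)\sigma^4$, the difference between the risk and $\beta mp$ is $n/(n+2)$ times its value in the known-variance problem at $\Theta/\sigma$.

Some questions are not answered here. For $m<2p$ we show that the maximum risk exceeds $mp$, but we do not determine by how much. We also do not treat an unknown covariance matrix. In that model the relevant eigenvalues stay random in the strong spike limit, so Theorem~\ref{th:limit} has no direct counterpart.

\section{Proofs}\label{sec:proofs}

\subsection{Overview}

Section~\ref{ssec:lemmas} collects four lemmas, all essentially standard. Section~\ref{ssec:tiers} proves the inequality for the interaction between tiers, which is the core of the paper. It also computes $\Delta_{\gamma\pS}$ and checks regularity. Section~\ref{ssec:spike} proves the theorems on strong spikes, and Section~\ref{ssec:general} proves those for general $\Theta$.

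\subsection{Lemmas}\label{ssec:lemmas}

\begin{lemma}\label{lem:moment}
$\sup_\Theta\E\,l_p^{-5/4}<\infty$.
\end{lemma}

\begin{proof}
We have $l_p^{-1}\le\tr(X^*X)^{-1}=\sum_jd_j^{-2}$, where $d_j$ is the distance from column $j$ of $X$ to the span of the other columns. Given those columns, $d_j^2$ is a noncentral chi-squared variable with $a+2\ge3$ degrees of freedom. It is therefore stochastically larger than $\chi_3^2$, and $\E(\chi^2_3)^{-5/4}<\infty$.
\end{proof}

The next two lemmas give Stein's formula~\cite{stein73}; see~\cite{cst13} for the differential and the complex case. We include proofs because $\pS$ is not smooth. For a shrinker $\phi$, put $\xi_i=s_i\phi_i$ and
\begin{equation}\label{eq:Psi}
\Psi=\sum_{i<j}\frac{l_i\phi_i-l_j\phi_j}{l_i-l_j},\qquad\text{so that}\qquad \sum_i\alpha_i\phi_i=a\sum_i\phi_i+2\beta\Psi .
\end{equation}

\begin{lemma}\label{lem:diff}
Suppose that $\phi$ is differentiable at $l\in\mathcal C$. In a suitable orthonormal basis, $Dg_\phi$ is block diagonal with the following blocks:
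\begin{enumerate}
\item[(i)] the $p\times p$ matrix $(\partial\xi_i/\partial s_k)$;
\item[(ii)] the scalars $(\xi_i-\xi_j)/(s_i-s_j)$ and $(\xi_i+\xi_j)/(s_i+s_j)$ for $i<j$, each $\beta$ times;
\item[(iii)] the scalars $\phi_i$, each $a+1$ times.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $g_\phi(UXV^*)=Ug_\phi(X)V^*$ for orthogonal or unitary $U,V$, so we may take $X$ diagonal. Real diagonal perturbations give (i). For skew-Hermitian $P$ and $Q$, the differential maps $PX-XQ$ to $Pg_\phi(X)-g_\phi(X)Q$. Taking $P$ and $Q$ supported on the positions $(i,j),(j,i)$, with equal or with opposite entries, gives (ii). Taking $Q=0$, and $P$ supported on $(k,i),(i,k)$ with $k>p$ or on an imaginary $(i,i)$ entry, gives (iii). These directions span all $\beta mp$ dimensions.
\end{proof}

\begin{lemma}\label{lem:sure}
If $\phi$ is regular, then $|\Delta_\phi|\le C/l_p$ almost everywhere, and $R(\Theta,\delta_\phi)=\beta mp+\E\,\Delta_\phi(l)$.
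\end{lemma}

\begin{proof}
The matrices with a zero or a repeated singular value form a semialgebraic set of codimension at least two. Almost every line parallel to a coordinate axis misses this set, and $g_\phi$ is locally Lipschitz along such a line. By Lemma~\ref{lem:moment}, $\|g_\phi\|^2$ and $\|Dg_\phi\|$ are integrable. Gaussian integration by parts along these lines gives $\E\langle Z,g_\phi\rangle=\E\operatorname{div}g_\phi$. Taking the trace in Lemma~\ref{lem:diff},
\[
\operatorname{div}g_\phi=\sum_i(\phi_i+2l_i\partial_i\phi_i)+2\beta\Psi+(a+1)\sum_i\phi_i
=\sum_i\alpha_i\phi_i+2\sum_i\partial_i(l_i\phi_i).
\]
Hence $\Delta_\phi=\|g_\phi\|^2-2\operatorname{div}g_\phi$, and both claims follow.
\end{proof}

The last lemma records the optimality conditions of isotonic regression~\cite[Chapter~1]{rwd88}. For a set $H$ of indices, let $A_H=\sum_{i\in H}\alpha_i$ and $L_H=\sum_{i\in H}l_i$.

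\begin{lemma}\label{lem:iso}
The map $\pS$ is locally Lipschitz on $\mathcal C$, and $\pS(cl)=\pS(l)/c$. On a tier $H$ its value is $A_H/L_H$. If $h_i$ is nondecreasing in $i$ within each tier, then
\begin{equation}\label{eq:kkt}
\sum_i\alpha_ih_i\le\sum_il_i\pS_ih_i,
\end{equation}
with equality when $h$ is constant on each tier.
\end{lemma}

\begin{proof}
The first sentence follows from the max--min formula $\pS_i=\max_{j\le i}\min_{k\ge i}A_{\{j,\dots,k\}}/L_{\{j,\dots,k\}}$.

Fix a tier $H$, and for $k\in H$ let $M_k=\sum_{i\in H,\,i\le k}(\alpha_i-l_i\pS_i)$. Lowering $\pS$ slightly on an initial segment of $H$ keeps it ordered, so optimality gives $M_k\ge0$. The whole tier may be moved in either direction, so $M_k=0$ at its last index. This gives the value $A_H/L_H$. Summation by parts gives
\[
\sum_{i\in H}(\alpha_i-l_i\pS_i)h_i=\sum_{k,\,k+1\in H}M_k(h_k-h_{k+1})\le0. \qedhere
\]
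\end{proof}

\subsection{Properties of the shrinkage factors}\label{ssec:tiers}

Throughout this subsection $\phi=\pS$, and
\[
F=\sum_i\phi_i,\qquad N=\sum_il_i\phi_i^2=\|g_\phi\|^2,\qquad D=\sum_i\partial_i(l_i\phi_i).
\]
For a tier $H$, the terms of~\eqref{eq:alpha} with both indices in $H$ add up in pairs, so
\begin{equation}\label{eq:AH}
A_H=|H|\big\{a+\beta(|H|-1)\big\}+2\beta\sum_{i\in H,\,j\notin H}\frac{l_i}{l_i-l_j}.
\end{equation}
The last sum is nonnegative for the first tier and nonpositive for the last tier. Therefore
\begin{equation}\label{eq:range}
0<\phi_1\le\cdots\le\phi_p\le\nu/l_p .
\end{equation}
Apply~\eqref{eq:kkt} with $h_i=\phi_i$, with $h_i=1$ and with $h_i=1/l_i$. Since $\sum_i\alpha_i=p\nu$ and $\sum_i\alpha_i/l_i=a\sum_i1/l_i$, we obtain
\begin{equation}\label{eq:three}
N=\sum_i\alpha_i\phi_i=aF+2\beta\Psi,\qquad \sum_il_i\phi_i=p\nu,\qquad F\ge a\sum_i\frac1{l_i}.
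\end{equation}

\subsubsection{The interaction between tiers}

We claim that, at every $l\in\mathcal C$,
\begin{equation}\label{eq:key}
2\beta T\le\Psi\le\frac{p-1}{2}\,F .
\end{equation}
We also claim that, when all tiers are single indices, the first inequality is an equality and the second is strict.

For the second inequality, take $i<j$ and note that
\begin{equation}\label{eq:pair}
\frac{l_i\phi_i-l_j\phi_j}{l_i-l_j}=\phi_i-\frac{l_j(\phi_j-\phi_i)}{l_i-l_j}\le\frac{\phi_i+\phi_j}2,
\end{equation}
with strict inequality when $i\not\sim j$. Summing over pairs proves it.

For the first inequality, we test~\eqref{eq:kkt} against
\[
e_i=\sum_{j\not\sim i}\frac1{l_i-l_j}.
\]
The interval spanned by the eigenvalues of a tier contains no eigenvalue of another tier. So each function $x\mapsto1/(x-l_j)$ in this sum is decreasing on that interval. Since $l_i$ decreases with $i$, the sequence $e_i$ is nondecreasing within each tier. Hence
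\begin{equation}\label{eq:upper}
\sum_i\alpha_ie_i\le\sum_il_i\phi_ie_i=\sum_{i<j,\ i\not\sim j}\frac{l_i\phi_i-l_j\phi_j}{l_i-l_j}\le\Psi .
\end{equation}
The last step holds because a pair with $i\sim j$ contributes $\phi_i>0$ to $\Psi$.

Next we bound the left side of~\eqref{eq:upper} from below. By antisymmetry $\sum_ie_i=0$, so
\[
\sum_i\alpha_ie_i=2\beta\sum_i\ \sum_{k\ne i}\ \sum_{j\not\sim i}\frac{l_i}{(l_i-l_k)(l_i-l_j)} .
\]
The terms of the triple sum with $k=j$ add up to $T$. Group the other terms according to the set $\{i,j,k\}$. For a set $\{u,v,w\}$ of three distinct indices, put
\[
c_u=\frac{l_u}{(l_u-l_v)(l_u-l_w)},
\]
and define $c_v$ and $c_w$ in the same way. Then $c_u+c_v+c_w=0$, since this is the second divided difference of a linear function. The term $c_u$ occurs in the triple sum once for each of $v,w$ that lies outside the tier of $u$. There are three cases.
\begin{enumerate}
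\item[i.] If all three indices share a tier, nothing is contributed.
\item[ii.] If they lie in three different tiers, the contribution is $2(c_u+c_v+c_w)=0$.
\item[iii.] If $u\sim v\not\sim w$, the contribution is $c_u+c_v+2c_w=c_w$. This is positive, because $l_u$ and $l_v$ lie on the same side of $l_w$.
\end{enumerate}
Thus $\sum_i\alpha_ie_i\ge2\beta T$, and~\eqref{eq:key} follows from~\eqref{eq:upper}.

If all tiers are single indices, case iii does not arise and~\eqref{eq:upper} holds with equality throughout. Then
\begin{equation}\label{eq:single}
\sum_i\alpha_ie_i=2\beta T=\Psi .
\end{equation}

Finally, combining $N=aF+2\beta\Psi$ with the second inequality of~\eqref{eq:key} gives
\begin{equation}\label{eq:PsiN}
\Psi\le\frac{p-1}{2\nu}\,N,\qquad N\le\nu F .
\end{equation}
The first of these is strict when all tiers are single indices.

\subsubsection{The unbiased risk estimate}

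There are finitely many partitions into tiers. On the set where a given partition occurs, the locally Lipschitz map $\phi$ coincides with the smooth map that equals $A_H/L_H$ on each $H$. The derivatives of the two maps agree almost everywhere on that set. So we may differentiate with the partition held fixed. For $i\in H$, formula~\eqref{eq:AH} gives
\begin{equation}\label{eq:deriv}
\partial_k\phi_i=
\begin{cases}
\displaystyle-\frac1{L_H}\Big\{\phi_i+2\beta\sum_{j\notin H}\frac{l_j}{(l_k-l_j)^2}\Big\},&k\in H,\\[3ex]
\displaystyle\frac{2\beta}{L_H}\sum_{j\in H}\frac{l_j}{(l_j-l_k)^2},&k\notin H.
\end{cases}
\end{equation}
Write $\phi_H$ for the value of $\phi$ on $H$, and let $W=\sum_H(|H|-1)\phi_H\ge0$. Using $l_i\le L_H$ for $i\in H$,
\begin{equation}\label{eq:D}
D=W-2\beta\sum_H\ \sum_{i\in H,\,j\notin H}\frac{l_i}{L_H}\,\frac{l_j}{(l_i-l_j)^2}\ \ge\ W-2\beta T .
\end{equation}
When all tiers are single indices, $W=0$ and equality holds.

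By~\eqref{eq:Delta} and~\eqref{eq:three}, for every real $\gamma$,
\begin{equation}\label{eq:exact}
\Delta_{\gamma\phi}=\gamma(\gamma-2)N-4\gamma D .
\end{equation}
For $\gamma>0$, the bounds~\eqref{eq:D} and~\eqref{eq:key} then give, almost everywhere,
\begin{equation}\label{eq:bound}
\Delta_{\gamma\phi}\le\gamma(\gamma-2)N+4\gamma\Psi-4\gamma W .
\end{equation}

\subsubsection{Regularity}

By~\eqref{eq:range}, \eqref{eq:key} and~\eqref{eq:PsiN}, each of $F$, $N$ and $T$ is at most $C/l_p$. It remains to bound the blocks in Lemma~\ref{lem:diff}.

The scalars $\phi_i$ and $(\xi_i+\xi_j)/(s_i+s_j)$ lie in $(0,\phi_p]$. For $i<j$,
\[
\frac{\xi_i-\xi_j}{s_i-s_j}=\phi_i-\frac{s_j(\phi_j-\phi_i)}{s_i-s_j}.
\]
The last fraction vanishes if $i\sim j$. Otherwise it is positive and at most
\[
s_j\phi_j\,\frac{s_i+s_j}{l_i-l_j}\le\sqrt{N}\sqrt{2T}.
\]

For block (i), we have $\partial\xi_i/\partial s_k=\phi_i1_{\{i=k\}}+2s_is_k\partial_k\phi_i$. Let $H$ be the tier of $i$. If $k\in H$, then $s_is_k\le L_H$, and~\eqref{eq:deriv} gives
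\[
|2s_is_k\partial_k\phi_i|\le2\phi_i+4\beta T.
\]
If $k\notin H$, then $2s_is_kl_j/L_H\le2s_ks_j\le l_k+l_j$ for $j\in H$, and~\eqref{eq:deriv} gives
\[
|2s_is_k\partial_k\phi_i|\le2\beta T.
\]
Thus $\|Dg_\phi\|\le C/l_p$ almost everywhere. Together with Lemma~\ref{lem:iso}, this shows that $\gamma\pS$ is regular.

\subsection{Risk under strong spikes}\label{ssec:spike}

\subsubsection{Proof of Theorem~\ref{th:limit}}

Following~\cite{ssm12}, split the Gram matrix into its spike part and a remainder:
\[
X^*X=A+B,\qquad A=t^2\Theta_0^*\Theta_0,\qquad B=t(\Theta_0^*Z+Z^*\Theta_0)+Z^*Z .
\]
By the Weyl--Wielandt inequality, the $j$th largest eigenvalues of $A+B$ and of $A$ differ by at most the operator norm of $B$. On the event $G_t=\{\|Z\|\le\sqrt t\}$ this gives
\[
\max_j\big|l_j/t^2-\lambda_j\big|\le2\sqrt{\lambda_1/t}+1/t .
\]
The probability of $G_t^c$ decays faster than any power of $t$.

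By homogeneity $t^2\Delta_\phi(l)=\Delta_\phi(l/t^2)$, and this tends to $\Delta_\phi(\lambda)$ uniformly on $G_t$. By Lemmas~\ref{lem:moment} and~\ref{lem:sure} and H\"older's inequality,
\[
t^2\,\E\big(|\Delta_\phi(l)|\,1_{G_t^c}\big)\le Ct^2\big(\E\,l_p^{-5/4}\big)^{4/5}\,\mathrm P(G_t^c)^{1/5}\to0 .
\]
Part (a) now follows from the risk identity in Lemma~\ref{lem:sure}.

For (b), the losses of $\delta'$ and $\delta_\phi$ agree on $G_t$ once $t$ is large. The loss of any estimator $\delta$ is at most $2\|Z\|^2+2\|\delta-X\|^2$, so both losses have bounded moments of order $5/4$. By H\"older's inequality again, the two risks differ by $o(t^{-2})$. \qed

\subsubsection{Proof of Theorem~\ref{th:ordered}}

Regularity was proved in Section~\ref{ssec:tiers}. Near an ordered point, $\pS$ is smooth and $\pS_i=\alpha_i/l_i=a/l_i+2\beta e_i$. By~\eqref{eq:single},
\[
N=a\sum_i\frac{\alpha_i}{l_i}+2\beta\sum_i\alpha_ie_i=a^2\sum_i\frac1{l_i}+4\beta^2T .
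\]
By~\eqref{eq:D}, $D=-2\beta T$. Substituting in~\eqref{eq:exact} and applying Theorem~\ref{th:limit} proves (a).

For (b), consider on $\mathcal C$ the function
\[
U(l)=a\sum_i\log l_i+2\beta\sum_{i<j}\log(l_i-l_j).
\]
Its gradient is $(\alpha_i/l_i)_{i\le p}$, and its Hessian is negative definite because $a>0$. The function $U(l)-\sum_il_i$ tends to $-\infty$ at the boundary of $\mathcal C$ and at infinity. So it has a maximizer $\lambda^*\in\mathcal C$, where $\nabla U(\lambda^*)=(1,\dots,1)$.

By the inverse function theorem, for small $\varepsilon>0$ there is a point $\lambda^\varepsilon\in\mathcal C$ with
\[
\alpha_i(\lambda^\varepsilon)/\lambda_i^\varepsilon=1+i\varepsilon\quad(i=1,\dots,p),
\]
and $\lambda^\varepsilon\to\lambda^*$ as $\varepsilon\to0$. Each $\lambda^\varepsilon$ is ordered. Along this family $F\to p$, and $\Psi\to p(p-1)/2$ by the identity in~\eqref{eq:pair}. Hence $N=aF+2\beta\Psi\to p\nu$. Since $2\beta T=\Psi$ at ordered points, expression~\eqref{eq:limit} equals $\gamma(\gamma-2)N+4\gamma\Psi$. This tends to
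\[
\gamma(\gamma-2)p\nu+2\gamma p(p-1)=\gamma(\gamma-\gamma_*)\,p\nu. \qquad\qed
\]

\subsection{Risk for general mean matrices}\label{ssec:general}

\subsubsection{Proof of Theorem~\ref{th:main}}

\emph{Scenario (a).} By~\eqref{eq:bound} and~\eqref{eq:PsiN}, almost everywhere,
\[
\Delta_{\gamma\pS}\le\gamma\Big\{\gamma-2+\frac{2(p-1)}\nu\Big\}N=-\gamma(\gamma_*-\gamma)N .
\]
This inequality is strict. Indeed, either some tier has at least two indices and $W>0$, or all tiers are single indices and the first bound in~\eqref{eq:PsiN} is strict. Lemma~\ref{lem:sure} now gives the first inequality of~\eqref{eq:main}.

By the Cauchy--Schwarz inequality and~\eqref{eq:three},
\[
N\ge\frac{\big(\sum_il_i\pS_i\big)^2}{\sum_il_i}=\frac{p^2\nu^2}{\|X\|^2}.
\]
Since $\E\|X\|^2=\beta mp+\|\Theta\|^2$, Jensen's inequality gives the second inequality of~\eqref{eq:main}.

\emph{Scenario (b).} We have $\gamma_*>0$, because $\nu>p-1$. So $\gamma(\gamma-\gamma_*)>0$ in this scenario. By Theorem~\ref{th:ordered}(b), expression~\eqref{eq:limit} is positive at some ordered $\lambda$. By Theorem~\ref{th:ordered}(a), $R(t\Theta_0,\dS_\gamma)>\beta mp$ for all large $t$.

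Finally, $\gamma_*-1=(\beta m-2p)/\nu$. Hence $\gamma=1$ falls under (a) exactly when $\beta m\ge2p$. \qed

\subsubsection{Proof of Theorem~\ref{th:em}}

The shrinker $\phi_i=a/l_i$ has $\xi_i=a/s_i$, so it is regular by Lemma~\ref{lem:diff}. Its unbiased risk difference~\eqref{eq:Delta} is $-a^2\sum_i1/l_i$. For Stein's shrinker, \eqref{eq:bound} and~\eqref{eq:three} give
\[
\Delta_{\pS}\le-aF+(4-2\beta)\Psi-4W,\qquad F\ge a\sum_i\frac1{l_i}.
\]

If $\beta=2$, then $\Delta_{\pS}\le-a^2\sum_i1/l_i-4W$. We have $W>0$ whenever $\alpha_1/l_1>\alpha_2/l_2$. This holds on a nonempty open set, as one sees by letting $l_1$ decrease to $l_2$. That set has positive probability, which proves (a).

If $\beta=1$ and $m\ge2p$, then~\eqref{eq:key} gives
\[
\Delta_{\pS}\le-(a-p+1)F=-(m-2p)F\le-\frac{m-2p}{a}\;a^2\sum_i\frac1{l_i}.
\]
Taking expectations proves (b).

For (c), take any ordered $\lambda$; one exists by Theorem~\ref{th:ordered}(b). By Theorem~\ref{th:limit} and~\eqref{eq:limit},
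\[
t^2\big\{R(t\Theta_0,\dS)-R(t\Theta_0,\dEM)\big\}\to4T(\lambda)>0. \qquad\qed
\]

\begin{thebibliography}{99}

\bibitem{berger76} Berger, J. O. (1976). Tail minimaxity in location vector problems and its applications. \emph{Ann. Statist.} \textbf{4} 33--50.

\bibitem{cst13} Cand\`es, E. J., Sing-Long, C. A. and Trzasko, J. D. (2013). Unbiased risk estimates for singular value thresholding and spectral estimators. \emph{IEEE Trans. Signal Process.} \textbf{61} 4643--4657.

\bibitem{em72} Efron, B. and Morris, C. (1972). Empirical Bayes on vector observations: an extension of Stein's method. \emph{Biometrika} \textbf{59} 335--347.

\bibitem{gd17} Gavish, M. and Donoho, D. L. (2017). Optimal shrinkage of singular values. \emph{IEEE Trans. Inform. Theory} \textbf{63} 2137--2152.

\bibitem{js61} James, W. and Stein, C. (1961). Estimation with quadratic loss. \emph{Proc. Fourth Berkeley Symp. Math. Statist. Probab.} \textbf{1} 361--379.

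\bibitem{kt08} Kubokawa, T. and Tsukuma, H. (2008). Minimaxity of the Stein risk-minimization estimator for a normal mean matrix. \emph{Statistics \& Decisions} \textbf{26}. doi:10.1524/stnd.2008.1011.

\bibitem{lp85} Lin, S. P. and Perlman, M. D. (1985). A Monte Carlo comparison of four estimators of a covariance matrix. In \emph{Multivariate Analysis VI} 411--429. North-Holland, Amsterdam.

\bibitem{mk15} Matsuda, T. and Komaki, F. (2015). Singular value shrinkage priors for Bayesian prediction. \emph{Biometrika} \textbf{102} 843--854.

\bibitem{rv16} Rajaratnam, B. and Vincenzi, D. (2016). A theoretical study of Stein's covariance estimator. \emph{Biometrika} \textbf{103} 653--666.

\bibitem{rwd88} Robertson, T., Wright, F. T. and Dykstra, R. L. (1988). \emph{Order Restricted Statistical Inference}. Wiley, Chichester.

\bibitem{ssm12} Shen, D., Shen, H. and Marron, J. S. (2012). A general framework for consistency of principal component analysis. arXiv:1211.2671.

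\bibitem{stein73} Stein, C. (1973). Estimation of the mean of a multivariate normal distribution. In \emph{Proc. Prague Symp. Asymptotic Statistics} 345--381.

\bibitem{szego75} Szeg\H{o}, G. (1975). \emph{Orthogonal Polynomials}, 4th ed. Amer. Math. Soc., Providence.

\bibitem{ts05} Takemura, A. and Sheena, Y. (2005). Distribution of eigenvalues and eigenvectors of Wishart matrix when the population eigenvalues are infinitely dispersed and its application to minimax estimation of covariance matrix. \emph{J. Multivariate Anal.} \textbf{94} 271--299.

\bibitem{troiani22} Troiani, E., Erba, V., Krzakala, F., Maillard, A. and Zdeborov\'a, L. (2022). Optimal denoising of rotationally invariant rectangular matrices. In \emph{Proc. Mathematical and Scientific Machine Learning}.

\bibitem{tsukuma08} Tsukuma, H. (2008). Admissibility and minimaxity of Bayes estimators for a normal mean matrix. \emph{J. Multivariate Anal.} \textbf{99} 2251--2264.

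\bibitem{zheng86} Zheng, Z. (1986). On estimation of matrix of normal mean. \emph{J. Multivariate Anal.} \textbf{18} 70--82.

\end{thebibliography}

\end{document}
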